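\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[The critical density of deep zeros]
{The critical density of deep zeros\\ of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given linearly independent holomorphic functions $f_0,\dots,f_n$ on the unit disk, a
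nontrivial linear combination of them can vanish to order greater than $n$ only at a zero of
their Wronskian. We determine how dense these points can be when the $f_j$'s are bounded.
Every sequence of Korenblum density less than $n(n+1)/2$ occurs, with its multiplicities, and
no sequence of larger density does. No separation or regularity is assumed. We also find the
critical density for the Hardy--Sobolev, Lipschitz, Korenblum and Bergman spaces. The results
come from a solution of the equation $W(f_0,\dots,f_n)=H$ in which each $f_j$ carries only
its due share of the growth of $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_0,\dots,f_n$ be linearly independent functions in $\mathcal H(\D)$, the space of
holomorphic functions on the unit disk $\D$. At each point of $\D$, some nontrivial linear
combination of them vanishes to order at least $n$. A zero of higher order, called
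{\it $n$-deep} by Dyakonov \cite{D}, is available exactly where the Wronskian
$$W(f_0,\dots,f_n):=\det\big(f_j^{(k)}\big)_{j,k=0}^n$$
vanishes. In geometric terms, these are the inflection points of the curve
$[f_0:\dots:f_n]$. For a space $X\subset\mathcal H(\D)$, let $\mathcal Z_n(X)$ be the family
of sets that arise in this way from functions $f_j\in X$. Thus $\mathcal Z_0(X)$ consists of
the zero sets for $X$.

The problem of describing $\mathcal Z_n(X)$ was taken up in \cite[Section 5]{D}. To recall
what is known, write $X_m$ for the set of those $f$ with $f,f',\dots,f^{(m)}\in X$. Write
$\mathcal N$ for the Nevanlinna class, and $A^p_t$ for the Bergman space defined by
$\int_\D|f|^p(1-|z|^2)^t\,dA<\infty$.

\begin{tha}
{\rm (a) (Dyakonov \cite{D})} Let $0<p<\infty$. The sets in $\mathcal Z_n(H^p_m)$ all satisfy
the Blaschke condition if and only if $m\ge n$. For $m=n-1$, both $\mathcal Z_n(H^p_m)$ and
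$\mathcal Z_n(\mathcal N_m)$ consist of the zero sets of derivatives of {\rm BMOA} functions.
\par{\rm (b) (Kraus \cite{Kr})} The zero sequences of derivatives of $H^\infty$ functions are
precisely the zero sequences for $A^2_1$.
\end{tha}

These descriptions stop when one derivative is missing. They leave out the most basic case,
that of $n+1$ bounded functions with $n\ge2$. The purpose of this paper is to treat the
whole remaining range.

We measure the size of a sequence in the way that is customary for Bergman spaces. For
$\ga>0$, the {\it Korenblum class} $A^{-\ga}$ consists of the $f\in\mathcal H(\D)$ with
$f(z)=O((1-|z|)^{-\ga})$. Given a sequence $Z$ in $\D$, with repetitions allowed, put
$$D(Z):=\inf\{\ga>0:\ Z\text{ is the zero sequence of a function in }A^{-\ga}\},$$
where $\inf\emptyset=\infty$. This {\it Korenblum density} is a geometric quantity, by the
work of Korenblum \cite{Ko} and Seip \cite{S1,S2}; see also \cite[Chapter 4]{HKZ}. For a
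finite set $F$ on the unit circle $\T$, let $\Gamma(F)$ be the union of the convex hulls of
$\{\ze\}\cup\{|z|\le1/\sqrt2\}$ over $\ze\in F$. Let $\operatorname{Ent}F=\sum|I|\log(e/|I|)$,
where $I$ runs through the complementary arcs of $F$ and $|I|$ is normalized length.

\begin{thb}
For an infinite sequence $Z$ with no accumulation point in $\D$,
$$D(Z)=\limsup_{\operatorname{Ent}F\to\infty}\ \frac1{\operatorname{Ent}F}
\sum_{a\in Z\cap\Gamma(F)}(1-|a|).$$
Every zero sequence for $A^p_t$, with $t>-1$, satisfies $D(Z)\le(t+1)/p$.
\end{thb}

Here is our main result. The case $m=0$ covers $H^\infty$, BMOA, the Hardy spaces and
$\mathcal N$.

\begin{thm}\label{thm:main}
Let $0\le m<n$, and let $X$ be any subclass of $\mathcal N$ that contains the disk algebra.
Let $Z$ be a sequence in $\D$.
\par{\rm (i)} If $D(Z)<\frac12(n-m)(n-m+1)$, then there are $f_0,\dots,f_n\in X_m$ such that
the zero sequence of $W(f_0,\dots,f_n)$ is exactly $Z$.
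\par{\rm (ii)} If $D(Z)>\frac12(n-m)(n-m+1)$, then there are no such functions.
\end{thm}

Since $D$ does not increase when repetitions are deleted, the same two conditions decide
whether a set belongs to $\mathcal Z_n(X_m)$.

In the scale of growth and smoothness classes, the answer can be given as a necessary and
sufficient condition. For real $\al$, let $A^\al$ be the set of $f\in\mathcal H(\D)$ with
$f^{(m)}(z)=O((1-|z|)^{\al-m})$, where $m$ is the least nonnegative integer greater than
$\al$. For $\al>0$, these are the Lipschitz--Zygmund spaces. Put
$$\ga_n(\al):=\sum_{k=0}^n\max(k-\al,0).$$

\begin{thm}\label{thm:lip}
Let $n\ge1$ and $\al<n$. A sequence $Z$ is the zero sequence of the Wronskian of $n+1$
functions from $\bigcup_{\al'>\al}A^{\al'}$ if and only if $D(Z)<\ga_n(\al)$. For the space
$A^\al$ itself, the condition $D(Z)<\ga_n(\al)$ is sufficient and the condition
$D(Z)\le\ga_n(\al)$ is necessary.
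\end{thm}

For instance, a set is the set of $n$-deep zeros for some $n+1$ holomorphic functions that are
H\"older continuous up to $\T$ if and only if its density is less than $n(n+1)/2$.

The necessity statements are easy, and the substance lies in the existence statements. In
\cite{D}, Wronskians with given zeros are obtained from the identities
$$W\Big(1,z,\dots,\frac{z^{n-1}}{(n-1)!},f\Big)=f^{(n)},\qquad
W(1,f,\dots,f^n)=c_n(f')^{n(n+1)/2}.$$
For bounded $f$, the first one cannot go beyond density $n$. The second one gives zeros of
high multiplicity, on a set of density at most $1$. To reach $n(n+1)/2$ with arbitrary
points, one has to use all the functions at once, and the problem is nonlinear.

We solve it by constructing the partial Wronskians $y_k=W(f_0,\dots,f_{k-1})$, $1\le k\le n$.
The $f_j$'s are then iterated integrals, and they are holomorphic provided that certain
residues at the zeros of the $y_k$'s vanish. These residue conditions are the Bethe equations
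that are familiar from the theory of polynomial Wronskians; see Mukhin and Varchenko
\cite{MV}. We need to solve an infinite system of them, with $y_k$ of prescribed growth. The
main idea is to make this growth independent of $Z$. We multiply the $y_k$'s by powers of
$e^g$, where $g$ is a random lacunary series, and we put the zeros of $y_k$ in tight clusters
near saddle points created by $g$. Each cluster is a slightly perturbed copy of the zeros of
a Hermite polynomial. The series $g$ is steep enough to dominate the influence of $Z$ at most
of these points. Yet, because of cancellation, its total effect on the growth is negligible.

Related problems have been studied by other means. Zeros of solutions of linear differential
equations in $\D$ have been prescribed by interpolation; see \cite{Gr}. For entire curves,
the opposite situation, where the inflection points are few, was recently settled by Eremenko
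and Zhang \cite{EZ}.

Section 2 contains the theorem on the equation $W(f_0,\dots,f_n)=H$ from which everything is
derived, along with the potential theory that it requires. Two local lemmas are proved in
Section 3, and the construction is carried out in Section 4. In Section 5, we deduce Theorems
\ref{thm:main} and \ref{thm:lip}, treat the Bergman spaces, and discuss the case of exactly
critical density in Theorem \ref{thm:main}, which we do not settle.

\section{Large analytic functions with a given Wronskian}

If $f_0,\dots,f_n\in A^{-\be}$, then Cauchy's estimates show that their Wronskian is in
$A^{-\ga}$, where
\begin{equation}\label{eq:gamma}
\ga=(n+1)\be+\frac{n(n+1)}2.
\end{equation}
The next theorem is a converse, up to a zero-free factor and an arbitrarily small loss in the
exponent.

\begin{thm}\label{thm:wro}
Let $n\ge0$ and $\be>0$, and define $\ga$ by \eqref{eq:gamma}. For every non-null
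$H\in A^{-\ga}$ there are $f_0,\dots,f_n\in\mathcal H(\D)$ such that
$$W(f_0,\dots,f_n)=H$$
and, for each $\eps>0$, there is a zero-free $G\in\mathcal H(\D)$ with
$Gf_0,\dots,Gf_n\in A^{-\be-\eps}$. If $n\ge1$, the $f_j$'s can be taken to have no common
zero.
\end{thm}

Applying this with $n=1$ and a slightly smaller $\be$, and passing to the quotient $f_1/f_0$,
we get a meromorphic counterpart of Theorem A(b).

\begin{cor}
If $\be>0$ and $D(Z)<2\be+1$, then $Z$ is the sequence of critical points (multiple poles
included) of a meromorphic function on $\D$ whose Nevanlinna characteristic is at most
$\be\log\frac1{1-r}+O(1)$.
\end{cor}

The proof of Theorem \ref{thm:wro} is given in Section 4. In the rest of this section, we
single out a class of error terms that a zero-free factor can absorb. Let
$\rho(z,a)=|z-a|/|1-\bar az|$, and put
$$\de(z):=1-|z|^2,\qquad\ell(z):=\log\frac e{\de(z)},\qquad
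w_a(z):=\frac{\de(a)}{1-\bar az}.$$
For a positive measure $\mu$ on $\D$, let
$$K_\mu(z):=\int_\D|w_a(z)|^2\,d\mu(a).$$
The first lemma is a version of Luecking's necessary condition for zero sequences \cite{L}.
We include the proof, which follows his.

\begin{lem}\label{lem:luecking}
Suppose $\sigma\not\equiv-\infty$ is subharmonic on $\D$ and $\sigma\le b\ell+C$, where
$b>0$. If $\mu$ is its Riesz measure, then $K_\mu\le8b\ell+v$ for some harmonic function $v$.
\end{lem}

\begin{proof}
Put $\psi(r)=\log\frac1r-\frac12(1-r^2)$, so that $\psi(r)\ge\frac14(1-r^2)^2$. Compose
$\sigma$ with the automorphism of $\D$ that interchanges $0$ and $z$, and integrate Jensen's
formula against $2r\,dr$. The area mean of $\ell$ composed with this automorphism is
$\ell(z)+1$. Hence, whenever $\sigma(z)$ is finite,
\begin{equation}\label{eq:jensen}
\sigma(z)+\int\psi(\rho(z,a))\,d\mu(a)\le b\ell(z)+b+C.
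\end{equation}
In particular, $\int\de^2d\mu<\infty$, so $K_\mu$ is continuous. As a function of $z$,
$$\psi(\rho(z,a))-\tfrac12|z|^2|w_a(z)|^2$$
differs from $-\log|z-a|$ by a harmonic function, as one sees by taking Laplacians. It is also
$O(\de(a)^2)$ as $|a|\to1$, locally uniformly in $z$. The left-hand side of \eqref{eq:jensen}
therefore equals $\frac12|z|^2K_\mu(z)$ plus a harmonic function, almost everywhere. This
gives the claim for $|z|\ge\frac12$, and adding a constant to $v$ takes care of
$|z|\le\frac12$.
\end{proof}

We say that a function $X$ on $\D$ is {\it negligible} if, for every $\eps>0$, there are a
positive measure $\mu$ and a harmonic function $v$ with
$$|X|\le\eps\ell+K_\mu\qquad\text{and}\qquad K_\mu\le\eps\ell+v.$$
A function defined on a subset of $\D$ is extended by zero. Negligible functions form a vector
space. Since $w_0=1$, this space contains every locally bounded function that is $o(\ell)$ as
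$|z|\to1$.

Let $\M X(z)$ be the area mean of $X$ over $\{\ze:\rho(\ze,z)<\frac12\}$, and let $X^*(z)$ be
the supremum of $|X|$ over the points within $\rho$-distance $\frac12$ of the segment $[0,z]$.
At such points $\ze$ we have $|1-\bar az|\le C|1-\bar a\ze|$ for all $a\in\D$. Hence
$K_\mu^*\le CK_\mu$, and also $\ell^*\le C\ell$. It follows that $X^*$ and $\M X$ are
negligible whenever $X$ is negligible (and measurable).

\begin{lem}\label{lem:negl}
Let $H\in A^{-\ga}$, $H\not\equiv0$. The following functions are negligible.
\par{\rm (a)} $\M Y$, where $Y\ge0$ and $\int_\D Y^q\ell^{1-q}\de^{-1}dA<\infty$ for some
$q>1$.
\par{\rm (b)} $K_\mu$, where $\mu$ is the counting measure of the zeros of $H$, multiplied by
a bounded nonnegative weight that tends to $0$ at $\T$.
\par{\rm (c)} $K_\mu$, where $\theta>\frac12$, $p=4/(2\theta+3)$ and
$$d\mu=\Big(\frac{\de\,|H'/H|}{\ell^\theta}\Big)^p\,\frac{dA}{\de^2}.$$
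\end{lem}

\begin{proof}
(a) We have $Y\le\eps\ell+Y_1$, where $Y_1=\eps^{1-q}Y^q\ell^{1-q}$. Hence
$\M Y\le C\eps\ell+CK_\mu$ with $d\mu=Y_1\de^{-2}dA$. Since $|1-w_a(z)|=|a|\rho(z,a)\le1$, we
have $|w_a|^2\le2\re w_a$. Thus $K_\mu$ is majorized by $2\re\int w_a\,d\mu(a)$, which is a
harmonic function because $\int\de\,d\mu<\infty$.

(b) If $\mu_H$ is the counting measure, then $K_\mu\le\eps K_{\mu_H}+C_\eps$ for each
$\eps>0$. Now apply Lemma \ref{lem:luecking} to $\log|H|$.

(c) We use an auxiliary function of Bellman type. In this proof, we add a large constant to
$\ell$; this does not affect the statement. We may then assume that $\log|H|\le\ga\ell$. Note
that $0<p<1$, and put
$$U=(\ga+1)\ell-\log|H|\ge\ell,\qquad\Phi=U^p\ell^{p-1},\qquad P=\de\,|H'/H|.$$
Write $\widetilde\partial=\de\,\partial$ and $\widetilde\Delta=\de^2\partial\bar\partial$.
Then $\widetilde\Delta\ell=1$ and $|\widetilde\partial\ell|\le1$. Away from the zeros of $H$,
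we have $\widetilde\Delta U=\ga+1$. With $a=\widetilde\partial U/U$ and
$b=\widetilde\partial\ell/\ell$, this gives
$$\frac{\widetilde\Delta\Phi}\Phi=\frac{p(\ga+1)}U-p|a|^2-\frac{1-p}\ell+(1-p)|b|^2
+|pa-(1-p)b|^2.$$
The last term is at most $\frac12p(1+p)|a|^2+C|b|^2$. Also, $|b|^2\le\ell^{-2}$ and
$P^2/U^2\le8|a|^2+C/U$. If the constant added to $\ell$ is large enough, it follows that
$$C\,\frac\Phi U-\widetilde\Delta\Phi\ge c\,\Phi\Big(\frac{P^2}{U^2}+\frac1\ell\Big)
\ge c\,\Phi\Big(\frac PU\Big)^p\ell^{p/2-1}=c\Big(\frac P{\ell^\theta}\Big)^p,$$
where $c>0$. The middle step is the inequality between weighted means, and the last step uses
$\theta p=2-3p/2$.

Now $\Phi/U\le\ell^{2p-2}$, which tends to $0$ at $\T$. Given $\eps>0$, we can therefore find
$C_\eps$ such that
$$\sigma:=\eps\ell+C_\eps|z|^2-\Phi$$
satisfies $\widetilde\Delta\sigma\ge c(P/\ell^\theta)^p$ away from the zeros of $H$. At those
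zeros, $\sigma$ tends to $-\infty$. So $\sigma$ is subharmonic on $\D$, and its Riesz measure
is at least $c'\mu$, with $c'>0$ independent of $\eps$. Since $\sigma\le\eps\ell+C_\eps$,
Lemma \ref{lem:luecking} completes the proof.
\end{proof}

\section{Iterated integrals and Hermite polynomials}

The first lemma explains how to recover $n+1$ functions from their partial Wronskians. It
rests on the Frobenius factorization of a differential operator. For polynomials, this
mechanism is developed in \cite{MV}.

\begin{lem}\label{lem:flag}
Let $y_0=1$, and let $y_1,\dots,y_{n+1}$ be non-null functions in $\mathcal H(\D)$, no two of
which have a common zero. Suppose that, for $1\le k\le n$, the zeros of $y_k$ are simple,
$y_k(0)\ne0$, and
$$\ph_k:=\frac{y_{k-1}y_{k+1}}{y_k^2}$$
has residue $0$ at each zero of $y_k$. Then $f_0=y_1$ and the functions
\begin{equation}\label{eq:iter}
f_k(z)=y_1(z)\int_0^z\ph_1(z_1)\int_0^{z_1}\ph_2(z_2)\cdots\int_0^{z_{k-1}}\ph_k(z_k)
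\,dz_k\cdots dz_1
\end{equation}
$(1\le k\le n)$ extend from a neighborhood of $0$ to holomorphic functions on $\D$, and
$W(f_0,\dots,f_n)=y_{n+1}$.
\end{lem}

\begin{proof}
We have the identities
\begin{equation}\label{eq:homog}
W(Gu_0,\dots,Gu_k)=G^{k+1}W(u_0,\dots,u_k)
\end{equation}
and $W(1,u_1,\dots,u_k)=W(u_1',\dots,u_k')$. Used repeatedly, they show that near $0$
$$W(f_0,\dots,f_n)=y_1^{n+1}\ph_1^n\ph_2^{n-1}\cdots\ph_n=y_{n+1}.$$
Put $h_k=y_{k+1}/y_k=y_1\ph_1\cdots\ph_k$ and $L_k=\frac d{dz}-h_k'/h_k$. The $f_k$'s are then
annihilated by $L=L_n\cdots L_1L_0$.

The integrals \eqref{eq:iter} continue analytically along every path that avoids the zeros of
$y_1,\dots,y_n$. Let $a$ be a zero of $y_k$, where $1\le k\le n$. The operator $L_kL_{k-1}$
annihilates $h_{k-1}$ and $h_{k-1}\int\ph_k$. By the residue condition, both functions are
holomorphic at $a$. Their Wronskian is $y_{k+1}/y_{k-1}$, which does not vanish at $a$. Hence
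the coefficients of $L_kL_{k-1}$ are holomorphic at $a$. So are those of the other factors of
$L$, and thus $a$ is a regular point for $L$. Consequently, the $f_k$'s continue along every
path in $\D$, and the monodromy theorem applies.
\end{proof}

Next, let $\xi_1<\dots<\xi_m$ be the zeros of the Hermite polynomial $\mathrm H_m$. The
function $e^{-x^2/2}\mathrm H_m(x)$ solves $y''+(2m+1-x^2)y=0$. It follows (see
\cite[Chapter VI]{Sz}) that
\begin{equation}\label{eq:herm}
|\xi_i|<\sqrt{2m+1},\qquad\xi_{i+1}-\xi_i\ge\frac\pi{\sqrt{2m+1}},\qquad
\sum_{l\ne i}\frac1{\xi_i-\xi_l}=\xi_i.
\end{equation}
The last relation, which goes back to Stieltjes, says that $e^{x^2}/\mathrm H_m(x)^2$ has no
residues. We need a stable form of it. Let $\|\cdot\|$ be the maximum norm on $\C^m$, and put
$$\mathcal Q_m:=\{x\in\C^m:\ \|x-\xi\|\le m^{-2}\}.$$

\begin{lem}\label{lem:hermite}
For all large $m$, every $x\in\mathcal Q_m$ has distinct coordinates, and there is a
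continuous map
$$\Theta_m:\ \mathcal Q_m\times\{b\in\C^m:\ \|b\|\le\tfrac12m^{-2}\}\to\mathcal Q_m$$
such that $\Theta_m(x,b)=x$ if and only if
\begin{equation}\label{eq:bethe}
\sum_{l\ne i}\frac1{x_i-x_l}=x_i+b_i\qquad(i=1,\dots,m).
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear from \eqref{eq:herm}. Put $F_i(x)=x_i-\sum_{l\ne i}(x_i-x_l)^{-1}$,
so that $F(\xi)=0$. The derivative $J=F'(\xi)$ is given by
$$(Jv)_i=v_i+\sum_{l\ne i}\frac{v_i-v_l}{(\xi_i-\xi_l)^2}.$$
Taking an index $i$ for which $|v_i|$ is largest, we see that $\|Jv\|\ge\|v\|$. Thus
$\|J^{-1}\|\le1$. For $x\in\mathcal Q_m$, \eqref{eq:herm} also gives
$$\|F(x)-J(x-\xi)\|\le Cm^{-4}\max_i\sum_{l\ne i}|\xi_i-\xi_l|^{-3}\le Cm^{-5/2},$$
which is at most $\frac12m^{-2}$ for large $m$. We may therefore take
$\Theta_m(x,b)=x-J^{-1}(F(x)+b)$.
\end{proof}

\section{Clusters of zeros at random saddle points}

This section contains the proof of Theorem \ref{thm:wro}. For $n=0$ we take $f_0=H$, so
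assume $n\ge1$. Put
$$d_k:=k\be+\frac{k(k-1)}2\qquad(0\le k\le n+1).$$
Then
\begin{equation}\label{eq:dk}
d_0=0,\qquad d_1=\be,\qquad d_{n+1}=\ga,\qquad d_{k-1}-2d_k+d_{k+1}=1.
\end{equation}
We shall make $|y_k|$ roughly equal to $\de^{-d_k}$ for $1\le k\le n$. Each $\ph_k$ will then
be roughly $O(1/\de)$, and the integrations in \eqref{eq:iter} will cost almost nothing.

Below, $j$ runs through the integers $j\ge j_0$, where $j_0$ is large. The positive constants
$c$ and $C$ may depend on $n$, $\be$ and $H$, but not on $j$, $j_0$ or the random choices. We
write $B(s,r)$ for the Euclidean disk with center $s$ and radius $r$.

\subsection*{The sites}
Let $k(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$, and put
$$t_j=j^{1.05},\qquad m_j=\lfloor1.05\,n\,d_{k(j)}\,j^{0.05}\rfloor,\qquad
\eta_j=\frac1{\log j}.$$
Thus, for $1\le k\le n$,
\begin{equation}\label{eq:summ}
\sum_{j\le J,\ k(j)=k}m_j=(d_k+o(1))\,t_J\qquad(J\to\infty).
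\end{equation}
Choose $\nu_j$ uniformly at random among the integers in $[t_j,\frac12(t_j+t_{j+1})]$, and
choose $\omega_j$ uniformly on $\T$, all choices being independent. Set
$$N_j=\lfloor e^{\nu_j}\rfloor,\qquad u_j(z)=\omega_jz^{N_j},\qquad
S_j=\{s:\ u_j(s)=1/e\}.$$
We have $N_{j+1}/N_j\ge\exp(cj^{0.05})$. The points $s\in S_j$ will be called {\it sites of
level $k(j)$}. They are equally spaced on the circle of radius $e^{-1/N_j}$, and
$\de(s)\asymp1/N_j$. To each of them we attach the disks
$$B_s=B\Big(s,\frac{\eta_j}{N_j}\Big),\qquad V_s=B\Big(s,\frac1{10N_j}\Big).$$
We write $2B_s$ and $\frac12B_s$ for the concentric dilates of $B_s$, and we take $j_0$ so
large that $2B_s\subset V_s$. The disks $V_s$ are at $\rho$-distance at least $c$ from one
another.

Summing along the circle, we find that
\begin{equation}\label{eq:circle}
\sum_{s\in S_j}\frac{\de(s)^2}{|1-\bar sz|^q}\le\frac C{N_j}
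\max\Big(\frac1{N_j},\de(z)\Big)^{1-q}\qquad(q=2,3).
\end{equation}
Put $\kappa_j(z)=\min(1,e^{-t_j}/\de(z))$. Then
\begin{equation}\label{eq:kappa}
|u_j|+\sum_{s\in S_j}|w_s|^2\le C\kappa_j,\qquad
\sum_jj^a\kappa_j\le C_a\,\ell^{(a+1)/1.05}\quad(a\ge0).
\end{equation}

Call a site $s\in S_j$ {\it good} if $H$ has no zeros in $2B_s$ and
$$|H'/H|\le j^{0.53}N_j\quad\text{on }B_s.$$
Otherwise call it {\it bad}. Finally, define
$$g=\sum_jj^{0.54}\Big(\frac{u_j^2}2-\frac{u_j}e\Big),\qquad
g_k=\sum_{j:\,k(j)=k}\frac{2m_ju_j}{e-u_j},\qquad
\Lambda=\sum_jm_j\sum_{s\in S_j\text{ bad}}|w_s|^2.$$
These series converge locally uniformly in $\D$. The function $g$ will create the saddle
points, and $\Lambda$ will measure the loss from not using the bad sites.

\begin{lem}\label{lem:random}
Almost surely, $g$, $g_1,\dots,g_n$ and $\Lambda$ are negligible.
\end{lem}

\begin{proof}
We first show that $\E\Lambda$ is negligible. Take $\theta=0.504$, and let $p$ be as in Lemma
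\ref{lem:negl}(c). Let $\mu_H$ be the counting measure of the zeros of $H$, and put
$$d\mu_j=d\mu_H+C\eta_j^{-2}\big(j^{-0.53}\de\,|H'/H|\big)^p\,\frac{dA}{\de^2}.$$
If $C$ is large enough, then $\mu_j(2B_s)\ge1$ for every bad site $s\in S_j$. This is obvious
if $H$ has a zero in $2B_s$. If it has none, this follows from the subharmonicity of
$|H'/H|^p$ in $2B_s$.

A given point $a$ can lie in $\bigcup_{s\in S_j}2B_s$ only if $|\nu_j-\ell(a)|\le C$, an event
of probability at most $Cj^{-0.05}$. In particular, $a$ must belong to the annulus
$$\mathcal R_j=\{t_j-C\le\ell\le t_{j+1}+C\}.$$
Once $\nu_j$ is given, the probability that $\omega_j$ places $a$ in this union is at most
$C\eta_j$. Also, $|w_s|\le C|w_a|$ for $a\in2B_s$. Therefore
$$\E\Big(m_j\sum_{s\in S_j\text{ bad}}|w_s|^2\Big)\le
C\eta_j\int_{\mathcal R_j}|w_a|^2\,d\mu_j(a).$$
The annuli $\mathcal R_j$ have bounded overlap. On $\mathcal R_j$ we have
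$\eta_j\asymp1/\log\ell$ and $j^{0.53}\asymp\ell^{53/105}$, and $53/105>\theta$. Summing over
$j$, we get $\E\Lambda\le C(K_{\mu'}+K_{\mu''})$, where $\mu'$ and $\mu''$ are as in parts (b)
and (c) of Lemma \ref{lem:negl}. So $\E\Lambda$ is negligible.

Now let $X$ be any of the functions $g$, $g_k$ and $\Lambda-\E\Lambda$. The $j$th term of
$X(z)$ depends only on $(\nu_j,\omega_j)$, has mean zero, and is bounded by
$Cj^{0.54}\kappa_j(z)$. Hoeffding's inequality and \eqref{eq:kappa} give
$$\E|X(z)|^{300}\le C\Big(\sum_jj^{1.08}\kappa_j(z)\Big)^{150}\le C\ell(z)^{297.2}.$$
Consequently,
$$\E\int_\D|X|^{300}\ell^{-299}\,\frac{dA}\de\le C\int_\D\ell^{-1.8}\,\frac{dA}\de<\infty.$$
By Lemma \ref{lem:negl}(a), $\M|X|$ is almost surely negligible. It remains to note that
$|g|\le C\M|g|$ and $|g_k|\le C\M|g_k|$ by subharmonicity, while
$$\Lambda\le C\M\Lambda\le C\M(\E\Lambda)+C\M|\Lambda-\E\Lambda|.\qedhere$$
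\end{proof}

From now on, we fix an outcome for which the conclusion of Lemma \ref{lem:random} holds.

\subsection*{The saddle points}
Let $s\in S_j$ be a good site. Put $\Psi_s=g'$ if $k(j)<n$, and $\Psi_s=g'+H'/H$ if $k(j)=n$.
On $B_s$ we use the variable $\ze=N_j(z-s)$, so that $|\ze|<\eta_j$. The $j$th term of $g'$ is
$$j^{0.54}N_j\,\frac{u_j(u_j-1/e)}z=j^{0.54}N_j\Big(\frac\ze{(es)^2}+O(|\ze|^2)\Big).$$
The other terms add up to $O(N_j)$, because $N_{i+1}/N_i\ge\exp(ci^{0.05})$. Since $s$ is good
and $j^{-0.01}=O(\eta_j^2)$, we obtain
$$\Psi_s=j^{0.54}N_j\Big(\frac\ze{(es)^2}+O(\eta_j^2)\Big)\quad\text{on }B_s.$$
By Rouch\'e's theorem, $\Psi_s$ has a zero $c_s$ with $|c_s-s|\le C\eta_j^2/N_j$. By Cauchy's
estimates,
\begin{equation}\label{eq:psi}
|\Psi_s'(c_s)|\asymp j^{0.54}N_j^2,\qquad
|\Psi_s''|\le Cj^{0.54}N_j^3\quad\text{on }\tfrac12B_s.
\end{equation}
Choose $\la_s$ with $\la_s^2\Psi_s'(c_s)=2$. Then $|\la_s|\asymp j^{-0.27}/N_j$.

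\subsection*{The residue conditions}
Let $\mathcal Q$ be the product of the polydisks $\mathcal Q_{m_j}$, with one factor for each
$j$ and each good site $s\in S_j$. With the product topology, this is a compact convex subset
of a locally convex space. Given $x=(x_{s,i})\in\mathcal Q$, put
$$a_{s,i}=c_s+\la_sx_{s,i}\qquad(1\le i\le m_j).$$
These points are distinct. By \eqref{eq:herm}, they lie in $\frac12B_s$ when $j_0$ is large.

We use the primary factor $E(z,a)=(1-w_a(z))e^{w_a(z)}$, where $\frac12<|a|<1$. Its only zero
is a simple one at $a$, and
\begin{equation}\label{eq:logder}
\frac{\partial_zE(z,a)}{E(z,a)}=\frac{\de(a)^2}{(1-\bar az)^2(z-a)}
=\frac1{z-a}+\frac{\bar a(1+w_a(z))}{1-\bar az}.
\end{equation}
For $1\le k\le n$, let $P_k$ be the product of the factors $E(\cdot,a_{s,i})$ over all $i$ and
all good sites $s$ of level $k$. It converges, since $E=1+O(w_a^2)$ and $\sum m_j/N_j<\infty$.
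Put $P_0=1$, $P_{n+1}=H$ and
$$y_k=e^{k(k-1)g/2}P_k\qquad(0\le k\le n+1).$$
Then
\begin{equation}\label{eq:phi}
\ph_k=e^g\,\frac{P_{k-1}P_{k+1}}{P_k^2}\qquad(1\le k\le n).
\end{equation}
All the hypotheses of Lemma \ref{lem:flag} hold, except possibly the residue conditions. We
now choose $x$ so that these hold as well.

Let $s\in S_j$ be a good site, and let $k=k(j)$. On $B_s$, write
$$\frac{\ph_k'}{\ph_k}=\Psi_s+R_s-\sum_{i=1}^{m_j}\frac2{z-a_{s,i}}.$$
The function $R_s$ is holomorphic on $B_s$. It collects the terms \eqref{eq:logder} that come
from the other sites, and the regular parts of those that come from $s$. If $z\in B_s$ and
$a\in B_{s'}$ with $s'\ne s$, then $|z-a|\ge c|1-\bar s'z|$. Hence \eqref{eq:circle}, with
$q=3$, gives
\begin{equation}\label{eq:R}
|R_s|\le C\sum_{j'}m_{j'}\min\Big(N_{j'},\frac{N_j^2}{N_{j'}}\Big)\le Cm_jN_j.
\end{equation}
The series for $R_s$ converges uniformly with respect to $x\in\mathcal Q$, so $R_s$ depends
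continuously on $x$.

The residue of $\ph_k$ at $a_{s,i}$ is zero if and only if $(z-a_{s,i})^2\ph_k$ has zero
derivative there. This means that
$$\sum_{l\ne i}\frac2{a_{s,i}-a_{s,l}}=(\Psi_s+R_s)(a_{s,i}).$$
After multiplication by $\la_s/2$, these equations become the system \eqref{eq:bethe} for
$x_s=(x_{s,i})_i$, with
$$b_{s,i}(x)=\frac{\la_s}2\,(\Psi_s+R_s)(c_s+\la_sx_{s,i})-x_{s,i}.$$
By the choice of $c_s$ and $\la_s$, the linear part of $\Psi_s$ at $c_s$ cancels the term
$x_{s,i}$. From \eqref{eq:psi}, \eqref{eq:R} and the bound $|x_{s,i}|^2\le Cm_j$, we get
$$|b_{s,i}(x)|\le C\big(|\la_s|^3j^{0.54}N_j^3m_j+|\la_s|m_jN_j\big)\le Cj^{-0.22}.$$
Since $m_j^{-2}\asymp j^{-0.1}$, this is at most $\frac12m_j^{-2}$ when $j_0$ is large. By
Lemma \ref{lem:hermite},
$$x\mapsto\big(\Theta_{m_j}(x_s,b_s(x))\big)_s$$
is a continuous map of $\mathcal Q$ into itself. It has a fixed point, by the
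Schauder--Tychonoff theorem. For this $x$, all the residues vanish. Lemma \ref{lem:flag} now
provides $f_0,\dots,f_n\in\mathcal H(\D)$ with
\begin{equation}\label{eq:Wf}
W(f_0,\dots,f_n)=e^{n(n+1)g/2}H.
\end{equation}

\subsection*{The growth estimate}
Let $\Omega=\D\setminus\bigcup_sV_s$, where the union is over all sites. We claim that
\begin{equation}\label{eq:claim}
\log|P_k|-d_k\ell\quad\text{is negligible on }\Omega\qquad(1\le k\le n).
\end{equation}
For $z\in\Omega$, $s\in S_j$ and $a\in\frac12B_s$, we have
$$\big|\log|E(z,s)|\big|\le C|w_s(z)|^2,\qquad
\Big|\log\Big|\frac{E(z,a)}{E(z,s)}\Big|\Big|\le C\eta_j|w_s(z)|^2.$$
Indeed, $|1-w_a(z)|\ge c$ for all such $a$. The differential of $\log(1-w)+w$ is
$-w\,dw/(1-w)$, and the gradient of $w_a(z)$ with respect to $a$ is $O(1/|1-\bar az|)$. Both
bounds follow from this.

By \eqref{eq:kappa}, $\sum\eta_jm_j\kappa_j=o(\ell)$. Hence, on $\Omega$,
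$$\log|P_k|=\sum_{j:\,k(j)=k}m_j\sum_{s\in S_j}\log|E(\cdot,s)|+O(\Lambda)+o(\ell).$$
The inner sum can be computed. Since $S_j$ is the set of $N_j$th roots of $1/(e\omega_j)$,
$$\prod_{s\in S_j}(1-w_s)=e^{-2}\,\frac{1-eu_j}{1-u_j/e},\qquad
\sum_{s\in S_j}w_s=\frac{N_j(1-e^{-2/N_j})}{1-u_j/e}.$$
Therefore
$$\sum_{s\in S_j}\log|E(\cdot,s)|=\log\Big|\frac{1-eu_j}{1-u_j/e}\Big|
+\re\frac{2u_j}{e-u_j}+O(1/N_j).$$
The second terms on the right, multiplied by $m_j$, add up to $\re g_k$. As for the first
term, it is bounded on $\Omega$, because $|u_j-1/e|\ge c$ there. As a function of $u_j$, it
equals $1$ on the unit circle and $0$ at the origin. So it is $1+O(N_j\de)$ when
$N_j\de\le1$, and $O(1/(N_j\de))$ when $N_j\de>1$. The $N_j$'s grow at least geometrically, so
these errors, multiplied by $m_j$, add up to $O(\ell^{1/21})$. Using \eqref{eq:summ}, we
conclude that
$$\log|P_k|=d_k\ell+\re g_k+O(\Lambda)+o(\ell)\quad\text{on }\Omega.$$
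This and Lemma \ref{lem:random} prove \eqref{eq:claim}.

We also have $\log|P_{n+1}|\le d_{n+1}\ell+C$. Combining this with \eqref{eq:dk},
\eqref{eq:phi} and \eqref{eq:claim}, we find a negligible function $X\ge0$ such that
$$\log|y_1|\le\be\ell+X,\qquad\log|\ph_k|\le\ell+X\quad(1\le k\le n)$$
on $\Omega$. Given $z\in\Omega$, take the segment $[0,z]$ and replace each chord that it cuts
from a disk $V_s$ by the shorter arc of $\partial V_s$. The resulting path lies in $\Omega$
and stays within $\rho$-distance $\frac12$ of $[0,z]$. The integral of $e^{\ell}=e/\de$ along
it, with respect to arc length, is at most $C\ell(z)$. Evaluating \eqref{eq:iter} along this
path gives
$$|f_k(z)|\le e^{\be\ell(z)+X^*(z)}\big(C\ell(z)e^{X^*(z)}\big)^k\qquad(0\le k\le n).$$

Finally, multiply each $f_k$ by $e^{-ng/2}$, keeping the same notation. By \eqref{eq:homog}
and \eqref{eq:Wf}, the Wronskian becomes $H$. The functions $X^*$, $\log\ell$ and $g$ are
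negligible. So, for each $\eps>0$, there is a harmonic function $v$ with
$$\log|f_k|\le(\be+\eps)\ell+v\quad\text{on }\Omega\qquad(0\le k\le n).$$
Let $G\in\mathcal H(\D)$ satisfy $|G|=e^{-v}$. Then $|Gf_k|\le C\de^{-\be-\eps}$ on $\Omega$.
The maximum principle, applied in each $V_s$, extends this to $\D$ with a larger constant.

A common zero of the $f_k$'s would be a zero of both $f_0$ and $H$. But $f_0$ vanishes only at
points $a_{s,i}$, where $H\ne0$. Theorem \ref{thm:wro} is proved. \qed

\section{Deep zeros in the classical spaces}

\noindent{\it Proof of Theorem \ref{thm:lip}.}
The function $\ga_n$ is continuous and strictly decreasing on $(-\infty,n]$. If $f\in A^\al$,
then $f^{(k)}=O(\ell\,\de^{-\max(k-\al,0)})$ for all $k$. The Wronskian of $n+1$ such
functions therefore lies in $A^{-\ga}$ for every $\ga>\ga_n(\al)$, and its zero sequence
satisfies $D(Z)\le\ga_n(\al)$. Applying this also with $\al'\in(\al,n)$ in place of $\al$, we
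obtain both necessity statements.

Conversely, let $D(Z)<\ga_n(\al)$. Choose a noninteger $\al'\in(\al,n)$ with
$D(Z)<\ga_n(\al')$. Let $m$ be the least nonnegative integer greater than $\al'$, and put
$\be=m-\al'$ and $r=n-m$. Then $r\ge0$ and
$$\ga_n(\al')=(r+1)\be+\frac{r(r+1)}2.$$
Take $H\in A^{-\ga_n(\al')}$ with zero sequence $Z$. Let $\eps>0$ be so small that
$\al'-\eps>\al$ and $[\al'-\eps,\al']$ contains no integer. By Theorem \ref{thm:wro} and
\eqref{eq:homog}, there are $h_0,\dots,h_r\in A^{-\be-\eps}$ whose Wronskian is $G^{r+1}H$,
with $G$ zero-free. Put $f_j=z^j/j!$ for $0\le j<m$, and choose $f_m,\dots,f_n$ so that
$f_{m+j}^{(m)}=h_j$. All these functions are in $A^{\al'-\eps}$, and
$$W(f_0,\dots,f_n)=W(h_0,\dots,h_r)=G^{r+1}H.$$
The zero sequence of this Wronskian is $Z$. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:main}.}
Put $r=n-m$, so that $\ga_n(m)=r(r+1)/2$. If $D(Z)<\ga_n(m)$, Theorem \ref{thm:lip} provides
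suitable functions in $A^{\al'}$ for some $\al'>m$. Their derivatives of order at most $m$ are
in the disk algebra. This proves (i).

For (ii), let $f_0,\dots,f_n\in\mathcal N_m$ have Wronskian $W\not\equiv0$. Choose a zero-free
$G\in H^\infty$ such that $Gf_j^{(k)}\in H^\infty$ for all $j$ and all $k\le m$. Put
$h_j=Gf_j^{(m)}$. By Leibniz's rule and row operations, $G^{n+1}W$ is the determinant whose
first $m+1$ rows are $(Gf_j^{(k)})_j$, $0\le k\le m$, and whose last $r$ rows are
$(h_j^{(k)})_j$, $1\le k\le r$. Since $h_j^{(k)}=O(\de^{-k})$, we get
$G^{n+1}W\in A^{-r(r+1)/2}$. So the zero sequence of $W$ has density at most $r(r+1)/2$. \qed

\medskip
The Bergman spaces can be handled in the same way.

\begin{cor}
Let $n\ge1$, $p>0$ and $t>-1$, and put
$$\ga=\frac{(n+1)(t+1)}p+\frac{n(n+1)}2.$$
For $Z$ to be the zero sequence of the Wronskian of $n+1$ functions in $A^p_t$, the condition
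$D(Z)<\ga$ is sufficient and the condition $D(Z)\le\ga$ is necessary.
\end{cor}

\begin{proof}
We have $A^{-\be}\subset A^p_t$ for $0<\be<(t+1)/p$, so the sufficiency follows from Theorem
\ref{thm:lip}. If $f\in A^p_t$, then $f^{(k)}\in A^p_{t+kp}$. By H\"older's inequality, the
Wronskian of $n+1$ such functions belongs to $A^{p/(n+1)}_{t+np/2}$. Theorem B then gives
$D(Z)\le\ga$.
\end{proof}

We close with the case left open by Theorem \ref{thm:main}, where $D(Z)=r(r+1)/2$ and
$r=n-m$. Here one can say a little more about necessity. For $h\in H^\infty$ and $k\ge1$, the
Littlewood--Paley estimate gives $h^{(k)}\in A^2_{2k-1}$. Applying H\"older's inequality to
the determinant in the proof of (ii), we find that
$$G^{n+1}W\in A^{2/r}_r.$$
In particular, the Wronskian of $n+1$ bounded functions has the zero sequence of a function in
$A^{2/n}_n$. By Theorem \ref{thm:main}, every zero sequence for $A^{2/n}_n$ of less than
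critical density does come from such a Wronskian. For $n=1$, Kraus's theorem shows that the
restriction on the density can be dropped. We do not know whether it can be dropped for
$n\ge2$. The construction above does not reach that far, because the factor $e^g$ is
unbounded.

\begin{thebibliography}{HKZ}

\bibitem[D]{D} K. M. Dyakonov, {\it Wronskians and deep zeros of holomorphic functions},
J. Math. Pures Appl. {\bf 99} (2013), 668--681; arXiv:1210.1277.

\bibitem[EZ]{EZ} A. Eremenko and T. Zhang, {\it Holomorphic curves of finite lower order with
few inflection points}, arXiv:2609.38032.

\bibitem[Gr]{Gr} J. Gr\"ohn, {\it Solutions of complex differential equation having zeros on
pre-given sequences}, arXiv:1702.01585.

\bibitem[HKZ]{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu, {\it Theory of Bergman spaces},
Graduate Texts in Mathematics 199, Springer, New York, 2000.

\bibitem[Ko]{Ko} B. Korenblum, {\it An extension of the Nevanlinna theory}, Acta Math.
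{\bf 135} (1975), 187--219.

\bibitem[Kr]{Kr} D. Kraus, {\it Critical sets of bounded analytic functions, zero sets of
Bergman spaces and nonpositive curvature}, Proc. London Math. Soc. (3) {\bf 106} (2013),
931--956; arXiv:1110.0275.

\bibitem[L]{L} D. H. Luecking, {\it Zero sequences for Bergman spaces}, Complex Variables
Theory Appl. {\bf 30} (1996), 345--362.

\bibitem[MV]{MV} E. Mukhin and A. Varchenko, {\it Critical points of master functions and flag
varieties}, Commun. Contemp. Math. {\bf 6} (2004), 111--163.

\bibitem[S1]{S1} K. Seip, {\it On a theorem of Korenblum}, Ark. Mat. {\bf 32} (1994),
237--243.

\bibitem[S2]{S2} K. Seip, {\it On Korenblum's density condition for the zero sequences of
$A^{-\alpha}$}, J. Anal. Math. {\bf 67} (1995), 307--322.

\bibitem[Sz]{Sz} G. Szeg\H{o}, {\it Orthogonal polynomials}, 4th ed., Amer. Math. Soc.,
Providence, RI, 1975.

\end{thebibliography}

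\end{document}
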